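# Minkowski vacua of diagonally gauged 6D supergravities from anomaly cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that anomaly cancellation forces supersymmetric Minkowski vacua in six-dimensional $N=(1,0)$ supergravities with $n_T=1$ and diagonal R-symmetry gauging. Such vacua were previously established model by model in a bounded catalogue. We impose no bound on the rank, the number of simple factors, the representations or the charges. Suppose the gauge kinetic terms are positive for all values of the dilaton. Then a $U(1)_{R+}$ model has a Minkowski vacuum if and only if $q_{\max}\ge2$. An $Sp(1)_{R+}$ model has one whenever an index, which counts triplets when $d_{\max}=3$, is at least four, and this threshold is sharp. We also allow simple factors whose kinetic term changes sign, provided they share no matter with other simple factors. For $U(1)_{R+}$ this produces exactly two types of exception, and we give an anomaly-free model with $q_{\max}=2$, no gauge singlets and no Minkowski vacuum.

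## 1 Introduction

Gauging the R-symmetry of $N=(1,0)$ supergravity in six dimensions [1] produces a positive scalar potential. The anomaly-free models with gauged $U(1)_R$ or $Sp(1)_R$, found in [2] and most recently in [3, 4], therefore have no Minkowski$_6$ solution. This changes when the R-symmetry is combined with a symmetry of the hypermultiplets into a diagonal group [5]. We consider models with one tensor multiplet and gauge group

$$G=G_+\times K,\qquad K=\prod_iG_i,\qquad G_+=U(1)_{R+}\ \text{or}\ Sp(1)_{R+},\tag{1.1}$$

where the $G_i$ are simple. Throughout, the scalar manifold is the symplectic Wolf space $Sp(n_H,1)/(Sp(n_H)\times Sp(1)_R)$, which accommodates every spectrum.

Guo, Pang, Samtleben and Sezgin [6] proved that a Minkowski vacuum requires $q_{\max}\ge2$ or $d_{\max}\ge3$. Here $q_{\max}$ is the largest absolute hyperino charge and $d_{\max}$ the largest dimension of an $Sp(1)_{R+}$ representation. Under their matter assumptions, these bounds suffice for the moment maps of $G_+$ to vanish. A vacuum also needs the moment maps of $K$ to vanish at the same point. They established this for the models in their search with $q_{\max}=2$ or $d_{\max}=3$. That search has one or two simple factors of bounded rank, and the abelian statement covers one choice of charge signs per spectrum.

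We derive the existence of these vacua from the anomaly equations. A *consistent model* is one satisfying the factorization, lattice and ghost-freedom conditions of [6, Section 2]; singlets of $K$ are allowed. We call a gauge factor *negative* if its anomaly vector has $b^2<0$, that is, if its kinetic function changes sign at a finite value of the dilaton. Our hypothesis is

> **(A)** $G_+$ is not negative, and no hypermultiplet is charged both under a negative $G_i$ and under another $G_j$.

In particular, (A) holds if all kinetic terms are positive for every value of the dilaton.

**Theorem 1.** *A consistent $U(1)_{R+}$ model satisfying (A) has a supersymmetric Minkowski vacuum if and only if it contains a hypermultiplet with $|q|\ge2$ outside the following two sectors. Each sector is the complete matter of a negative factor, up to reversal of its charges:*

$$Sp(k),\ k\ge1:\quad \mathbf{2k}_{2}\oplus\text{neutral fundamentals};\qquad\quad SU(6):\quad \mathbf6_2\oplus\mathbf{15}_{-1}\oplus13\cdot\mathbf6_0.\tag{1.2}$$

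For $Sp(1)_{R+}$, let $H_d$ be the number of representations $\mathbf d$ in full-hypermultiplet units, and set $\mathcal J=\sum_d\binom{d+2}{5}H_d$. Let $\mathcal J'$ be the same sum over the hypermultiplets that are neutral under the negative factors.

**Theorem 2.** *(a) A consistent $Sp(1)_{R+}$ model satisfying (A) has a supersymmetric Minkowski vacuum if $\mathcal J'\ge4$.*

*(b) Without (A) or any anomaly condition, all gauged moment maps have a common zero if some block with $d\ge4$ is nontrivial under $K$ and is not a single half-hypermultiplet in the fundamental of a symplectic factor.*

The proofs rest on a quartic inequality for hyperkähler quotients, which we have not found in the literature. We use the variational methods of Kempf, Ness and Kirwan [7, 8], a slice argument of the kind developed in [9], and anomaly matching on the Higgs branch [10]. Comparing an index of the matter representation with that of the adjoint goes back to [11]. The closest recent work is by Chen and Deb [12], who decide by a counting and variational argument whether a Higgs branch is a point. Here we must also control the charge along the branch.

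Section 2 states the vacuum conditions and rewrites the anomaly equations as a perfect square. Section 3 proves the quartic inequality. Sections 4 and 5 prove Theorems 1 and 2. Section 6 gives applications and counterexamples, and Section 7 lists what remains open.

## 2 Vacuum conditions and anomaly data

### 2.1 The moment maps

The hyperini transform in $\mathcal R=\mathbb C^{2n_H}$. This space carries a Hermitian product $\langle\,,\rangle$, antilinear in its first argument, a quaternionic structure $\Theta$, and the symplectic form $\omega(x,y)=\langle\Theta x,y\rangle$. We take all generators to be Hermitian, so they anticommute with $\Theta$. The generators of $K$ span a real space $\mathfrak k$, on which we fix an invariant inner product.

For $U(1)_{R+}$, $Q=Q^3$ is the integer charge operator. For $Sp(1)_{R+}$ we set $Q^r=2J_r$ and $Q=Q^3$. Define

$$D_T(z)=\langle z,Tz\rangle,\qquad F_T(z)=\omega(z,Tz).\tag{2.1}$$

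We call $z$ *flat* if $D_T(z)=F_T(z)=0$ for all $T\in\mathfrak k$.

A point of the scalar manifold is a matrix $Z=(z,\Theta z)$ with $|z|<1$. The moment maps are [6, Sections 4.2 and 5.3]

$$C^r_+=-\frac i2\,\frac{\sigma_r-Z^\dagger Q^rZ}{1-|z|^2},\qquad C_T\propto\frac{Z^\dagger TZ}{1-|z|^2},\qquad Z^\dagger TZ=\begin{pmatrix}D_T&\overline{F_T}\\F_T&-D_T\end{pmatrix}.\tag{2.2}$$

A Minkowski vacuum is a common zero of these maps, and it preserves all eight supercharges [6, Section 4.1]. We must therefore solve

$$z\ \text{flat},\qquad |z|<1,\qquad Z^\dagger Q^rZ=\sigma_r,\tag{2.3}$$

with $r=3$ for $U(1)_{R+}$ and $r=1,2,3$ for $Sp(1)_{R+}$. A solution supported on some of the hypermultiplets solves the full model.

### 2.2 The anomaly equations as a square

We use $x\cdot y=x^+y^-+x^-y^+$ and $a=(-2,-2)$. The kinetic function of a factor is a positive multiple of $b^+e^\phi+b^-e^{-\phi}$. A factor that is not negative thus has $b^\pm\ge0$ and $b\ne0$.

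Let $p(x)=x^4-x^2$. For a generator $X$ normalizing $\mathfrak k$, define

$$P_{K,\mathcal R}(X)=\tfrac12\operatorname{tr}_{\mathcal R}p(X)-\operatorname{tr}_{\mathfrak k}(X^4+5X^2),\tag{2.4}$$

where $X$ acts on $\mathfrak k_{\mathbb C}$ by commutators. We drop the subscripts for the full model. Set

$$(b_Q,P_0)=(b_{R+},0)\ \text{for }U(1)_{R+},\qquad (b_Q,P_0)=(2b_{R+},72)\ \text{for }Sp(1)_{R+}.$$

For $\eta=\sum_i\eta_i\in\mathfrak k$, let $b(\eta)=\sum_i\lambda_i^{-1}(\operatorname{tr}_{\rm fund}\eta_i^2)\,b_i$, where the $\lambda_i>0$ are the usual normalization factors. The anomaly equations of [6, Section 2.2] involving $K$ read

$$\begin{aligned}
\tfrac12\operatorname{tr}_{\mathcal R}\eta^2-\operatorname{tr}_{\mathfrak k}\eta^2&=-6\,a\cdot b(\eta),&\qquad \tfrac12\operatorname{tr}_{\mathcal R}\eta^4-\operatorname{tr}_{\mathfrak k}\eta^4&=3\,b(\eta)^2,\\
\tfrac12\operatorname{tr}_{\mathcal R}Q^2\eta^2-\operatorname{tr}_{\mathfrak k}\eta^2&=b_Q\cdot b(\eta),&\operatorname{tr}_{\mathcal R}Q\eta^3&=0.
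\end{aligned}\tag{2.5}$$

In terms of the spectral sums $S_2,S_4$ of [6], the remaining equations are

$$\begin{aligned}
U(1)_{R+}:&\quad 6\,a\cdot b_Q=n_V-20-S_2,&&3b_Q^2=S_4-n_V-4,\\
Sp(1)_{R+}:&\quad 6\,a\cdot b_Q=n_V-12-2S_2,&&3b_Q^2=4S_4-n_V-84.
\end{aligned}\tag{2.6}$$

Here $P(Q)=S_4-S_2$ in the first case and $P(Q)=4S_4-2S_2=24\mathcal J$ in the second. In both cases $P(Q)\in24\mathbb Z$ [6, Sections 2.3 and 3].

We now expand $P(Q+\eta)$. Terms linear in $\eta$ vanish because $K$ is semisimple, and (2.5) and (2.6) give

$$\boxed{\,P(Q+\eta)-P_0=3\,\big(c+b(\eta)\big)^2,\qquad c=b_Q+a.\,}\tag{2.7}$$

Assume (A). Let $K'$ be the product of the $G_i$ that are not negative, let $\mathcal R'$ be the matter neutral under the negative ones, and write $P'=P_{K',\mathcal R'}$. Suppose that $P'(Q)>P_0$. This says that $\mathcal R'$ contains a charge $|q|\ge2$, or that $\mathcal J'\ge4$.

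Since $p\ge0$ on the integers, $P(Q)\ge P'(Q)$. Hence $6c^+c^-=P(Q)-P_0\ge24$. Both $c^\pm$ are at least $-2$, and they are not both equal to $-2$. Therefore

$$c^+>0,\qquad c^->0.\tag{2.8}$$

A generator $\eta\in\mathfrak k'$ acts trivially outside $\mathcal R'$ and has $b(\eta)^\pm\ge0$. It follows that

$$P'(Q+\eta)=P'(Q)+6\,c\cdot b(\eta)+3\,b(\eta)^2>P_0\qquad\text{for all }\eta\in\mathfrak k'.\tag{2.9}$$

## 3 A quartic bound on flat directions

In this section $K$ is any compact connected group, $\mathcal R$ is any quaternionic representation, and $X$ is a generator commuting with $K$. No anomaly condition is imposed.

Let $\bar q(X)$ be the maximum of $D_X$ over flat unit vectors, with $\bar q=0$ if there are none. Since $\Theta$ preserves flatness and reverses $D_X$, we have $\bar q\ge0$. We shall prove

$$\boxed{\,\bar q(X)\le1\quad\Longrightarrow\quad P_{K,\mathcal R}(X+\eta)\le0\ \text{ for some }\eta\in\mathfrak k.\,}\tag{3.1}$$

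### 3.1 Expansion around a flat point

For any two generators,

$$2i\operatorname{Im}\langle Tz,T'z\rangle=\langle z,[T,T']z\rangle,\qquad 2\,\omega(Tz,T'z)=-\omega(z,[T,T']z).\tag{3.2}$$

Let $z_0$ be flat with connected stabilizer $H$, and write $\mathfrak k=\mathfrak h\oplus\mathfrak m$ orthogonally. By (3.2), the Hermitian product is real on $\mathfrak mz_0$ and $\omega$ vanishes there. We obtain orthogonal decompositions

$$\mathcal R=\mathcal O\oplus\mathcal S,\qquad \mathcal O=\mathfrak m_{\mathbb C}z_0\oplus\Theta\,\mathfrak m_{\mathbb C}z_0,\qquad \mathfrak m_{\mathbb C}z_0\cong\mathfrak m_{\mathbb C}.\tag{3.3}$$

Thus $\mathcal O$ contains the eaten hypermultiplets and $\mathcal S$ the massless ones. The vector $z_0$ lies in the invariant subspace $\mathcal S^H$.

**Lifting flat directions.** Let $y\in\mathcal S$ be flat for $H$. We claim that there is a smooth family of $K$-flat points

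$$z(\epsilon,\zeta)=z_0+\zeta+\epsilon y+O(\epsilon^2+|\zeta|^2),\qquad \zeta\in\mathcal S^H,\tag{3.4}$$

for small $\epsilon$ and $\zeta$.

Write $\mu=(D,F)$. At $z_0$, the differential of the $\mathfrak m$-components of $\mu$ vanishes on $\mathcal S$ and is an isomorphism on $\mathfrak mz_0\oplus\Theta\mathfrak m_{\mathbb C}z_0$. By the implicit function theorem, these components vanish at $z_0+s+\xi(s)$ for small $s\in\mathcal S$. The function $\xi(s)=O(|s|^2)$ takes values in $\mathcal O$ and is $H$-equivariant.

Put $s=\zeta+\epsilon y'$ with $y'\in\mathcal S$. Then $\xi(s)=\xi(\zeta)+\epsilon\xi'$, where $\xi'=O(|\epsilon|+|\zeta|)$ is smooth. Vectors invariant under $H$ drop out of the $\mathfrak h$-components of $\mu$, which therefore equal

$$\epsilon^2\big[\mu_{\mathfrak h}(y')+\mu_{\mathfrak h}(\xi')\big].$$

Apply the implicit function theorem to the bracket in the same way, now for $H$ at the flat point $y$. This gives $y'=y+O(\epsilon^2+|\zeta|^2)$ and solves the components orthogonal to the stabilizer of $y$. By uniqueness, the solution is invariant under that stabilizer, so the remaining components vanish as well. This proves (3.4).

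**Compensating gauge transformations.** Suppose that $(X-\kappa)z_0\in\mathcal O$ for some real $\kappa$. By (3.2), this vector is orthogonal to $\Theta\mathfrak m_{\mathbb C}z_0$ and has real products with $\mathfrak mz_0$. It therefore lies in $\mathfrak mz_0$, and

$$X'z_0=\kappa z_0,\qquad X'=X+\eta,\tag{3.5}$$

for a unique $\eta\in\mathfrak m$. Uniqueness shows that $X'$ commutes with $H$. It also preserves $\mathcal O$ and $\mathcal S$.

**Anomaly matching.** For $Y\in\mathfrak h$, let $\alpha$ run over the eigenvalues of $X'+Y$ on $\mathfrak m_{\mathbb C}$. They are symmetric under $\alpha\to-\alpha$, and the eigenvalues on $\mathcal O$ are $\pm(\alpha+\kappa)$. For $0\le\kappa\le1$,

$$\tfrac12\operatorname{tr}_{\mathcal O}p(X'+Y)=\sum_\alpha\big[\alpha^4+(6\kappa^2-1)\alpha^2+p(\kappa)\big]\le\sum_\alpha(\alpha^4+5\alpha^2).$$

Consequently

$$P_{K,\mathcal R}(X'+Y)\le P_{H,\mathcal S}(X'+Y),\qquad\text{with equality if }\kappa=1.\tag{3.6}$$

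### 3.2 Points of maximal charge

Let the flat unit vector $z_0$ attain $\bar q=\bar q(X)$. Then $\langle z,(X-\bar q)z\rangle\le0$ for all flat $z$, with equality at $z_0$.

Varying $\zeta$ in (3.4) shows that the $H$-invariant vector $(X-\bar q)z_0$ has no component in $\mathcal S$. Hence (3.5) holds with $\kappa=\bar q$. Since $D_X=D_{X'}$ on flat points, varying $\epsilon$ gives

$$0\ge\langle z,(X'-\bar q)z\rangle=\epsilon^2\langle y,(X'-\bar q)y\rangle+O(\epsilon^3).$$

The maximal charge of the Higgsed theory $(H,\mathcal S,X')$ is therefore at most $\bar q$.

### 3.3 Theories without flat directions

Suppose that $0$ is the only flat vector. Regard $D(z)$ as an element of $\mathfrak k$. On the cone $F=0$ we have $\|D(z)\|\ge\text{const}\cdot|z|^2$ with a positive constant. Hence

$$\Phi(z)=\tfrac12\|D(z)\|^2-D_X(z)$$

attains its minimum on this cone at some $z_*$.

Put $\eta=-D(z_*)$ and $X'=X+\eta$. The flow $e^{tX'}$ preserves the cone, and the derivative of $\Phi$ along it at $z_*$ is $-2|X'z_*|^2$. So $X'z_*=0$, and minimality becomes

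$$\tfrac12\|D(z)+\eta\|^2\ge D_{X'}(z)\qquad\text{whenever }F(z)=0.\tag{3.7}$$

Let $\mathcal R_{>\theta}$ and $\mathfrak k_{>\theta}$ be the sums of the eigenspaces of $X'$ in $\mathcal R$ and $\mathfrak k_{\mathbb C}$ with eigenvalue above $\theta$. We claim that

$$\dim\mathcal R_{>\theta}\le2\dim\mathfrak k_{>\theta}\qquad\text{for all }\theta\ge0.\tag{3.8}$$

For $y\in\mathcal R_{>\theta}$, impose two conditions.

- The condition $F(z_*+y)=0$. Since $\omega$ pairs opposite eigenvalues, only generators with eigenvalue below $-\theta$ contribute. These give $\dim\mathfrak k_{>\theta}$ holomorphic equations.
- The condition $y\perp\mathfrak k_{\mathbb C}z_*$. Only $\mathfrak k_{>\theta}z_*$ matters, so this gives at most $\dim\mathfrak k_{>\theta}$ linear equations.

If (3.8) failed, the solution set would have positive dimension at $y=0$ and would contain arbitrarily small $y\ne0$. For these, $D(z_*+y)+\eta=D(y)$. The left side of (3.7) would be $O(|y|^4)$, while the right side, $\langle y,X'y\rangle$, is at least a positive multiple of $|y|^2$. This contradiction proves (3.8).

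Integrating (3.8) against $4\theta^3d\theta$ gives $\tfrac12\operatorname{tr}_{\mathcal R}X'^4\le\operatorname{tr}_{\mathfrak k}X'^4$. Hence $P_{K,\mathcal R}(X')\le0$.

### 3.4 Proof of the bound

We use induction on $\dim\mathcal R$. Section 3.3 settles the case without flat directions, including $\mathcal R=0$.

Otherwise take $z_0$, $H$ and $X'$ as in Section 3.2. Let $\mathcal S_1$ be the orthogonal complement of $z_0$ and $\Theta z_0$ in $\mathcal S$. The smaller theory $(H,\mathcal S_1,X')$ has maximal charge at most $\bar q\le1$. By induction, $P_{H,\mathcal S_1}(X'+Y)\le0$ for some $Y\in\mathfrak h$. Then (3.6) gives

$$P_{K,\mathcal R}(X'+Y)\le P_{H,\mathcal S_1}(X'+Y)+p(\bar q)\le0.$$

This proves (3.1).

## 4 Minkowski vacua for $U(1)_{R+}$

In this section we prove Theorem 1. Conditions (2.3) require $D_Q(z)=1>|z|^2$, and hence $\bar q(Q)>1$. Conversely, a maximizing vector obeys (3.5), so $F_Q(z_0)=\bar q\,\omega(z_0,z_0)=0$. If $\bar q>1$, then $z_0/\sqrt{\bar q}$ solves (2.3). A vacuum therefore exists exactly when $\bar q(Q)>1$.

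### 4.1 Factors that are not negative

Under (A), the representation $\mathcal R$ is the sum of $\mathcal R'$ and one sector for each negative factor. A vector is flat exactly when each of its components is flat. So $\bar q$ is the maximum of its values on these sectors.

A sector with all $|q|\le1$ has $\bar q\le1$. If $\mathcal R'$ contains a charge $|q|\ge2$, then (2.9) and (3.1) give $\bar q>1$, and there is a vacuum.

### 4.2 Negative factors

It remains to treat the sector of a negative factor containing a block of charge $q\ge2$. We assume $\bar q\le1$ and show that the sector is one of (1.2).

The F-terms vanish identically on the charge-$q$ half of the block. If its representation had a nonconstant invariant, it would contain a nonzero flat vector [7], giving $\bar q\ge q$. Up to conjugation, the irreducible representations of simple groups without such invariants are the following [13]:

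- the fundamentals of $SU(N)$ and $Sp(k)$;
- $\Lambda^2$ of $SU(N)$ for odd $N$;
- the $\mathbf{16}$ of $Spin(10)$.

For these groups, the anomaly-free matter with $b^2<0$ is known [14].

- $Sp(k)$, including $SU(2)$, has only fundamentals, and their number is an integer of at least four.
- $Spin(10)$ has $m$ spinors and $m+2$ vectors.
- $SU(N)$ with $N\ge3$ has only fundamentals, or $\Lambda^2$ with $N+8$ fundamentals, or $S^2$ with $N-8$ fundamentals. For $N=6$ there is also $\tfrac12\Lambda^3$ with 15 fundamentals.

The flat directions below are sums of weight vectors, each lying in one half of a full hypermultiplet. Their F-terms vanish, and their D-terms are the weighted sums of the weights.

**$Spin(10)$.** Take two spinor weights that differ in four entries, and the vector weight that cancels their sum. The spinor weights do not differ by a root, so there is no off-diagonal D-term. Choosing the half of the vector with nonnegative charge gives $\bar q\ge2q/3>1$. This case is excluded.

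**$Sp(k)$.** Let $q_1\ge q_2\ge\dots\ge0$ be the charges. Opposite weights in two different flavors give $\bar q\ge(q_1+q_2)/2$. So $q_1=2$ and all other charges vanish.

**$SU(N)$.** Let $q_1\ge q_2\ge\dots$ be the signed charges of the fundamentals. The meson directions give

$$|q_f-q_{f'}|\le2.\tag{4.1}$$

Suppose first that no tensor contributes to the cubic condition in (2.5). Then $\sum q_f=0$ and some $|q_f|\ge2$, which contradicts (4.1).

Otherwise choose the overall sign so that the tensor has charge $-m\le-1$. The cubic condition reads $\sum q_f=(N+4)m$ for $S^2$, and $\sum q_f=(N-4)m$ for $\Lambda^2$ with $N\ge5$.

For $S^2$ we get $q_1\ge2$. The weights $-2e_1$ and $e_1$ then give $\bar q\ge(m+2q_1)/3>1$, so this case is excluded.

For $\Lambda^2$, the weights $-e_1-e_2$, $e_1$ and $e_2$ give

$$m+q_1+q_2\le3.\tag{4.2}$$

If $q_1\le1$, then $q_1=1$ because $\sum q_f>0$, and (4.1) gives $|q_f|\le1$ for all $f$. Hence $m\ge2$. The cubic condition then forces $q_2=1$, contradicting (4.2). So $q_1\ge2$, and (4.1) makes all $q_f$ nonnegative. Now (4.2) forces $m=1$, $q_1=2$ and all other charges zero. The cubic condition gives $N=6$.

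**The two sectors have no vacuum.** Let $z$ be flat, and let $x$ be its component of charge 2. Choose $\eta\in\mathfrak k$ with eigenvalues $(-1,1,0,\dots,0)$ on an orthonormal basis $e_1,e_2,\dots$ of the fundamental, with $x\in\mathbb Ce_1$. For $SU(6)$, the component of charge 1 is a two-form $A$, and we choose $e_2$ so that $A(e_1,e_b)=0$ for $b\ge3$.

Every nonzero component of $z$ then has eigenvalue at most 1 under $Q+\eta$. So $D_Q(z)=D_{Q+\eta}(z)\le|z|^2$, and $\bar q\le1$. This completes the proof of Theorem 1.

## 5 Minkowski vacua for $Sp(1)_{R+}$

In this section we prove Theorem 2. Following the cone construction of [15], we add a doublet $w\in\mathbb C^2$, neutral under $K$, on which $Q^r=\sigma_r$ and $\Theta e_1=e_2$. For $v=(z,w)$ define

$$(v,v')=\langle w,w'\rangle-\langle z,z'\rangle,\qquad h=(v,v),\qquad \mathcal D_T=(v,Tv),\qquad \mathcal F_T=(\Theta v,Tv).$$

Let $\mathcal Z$ be the set where $h>0$ and $\mathcal F_T=0$ for all generators of $G$. A rotation and a rescaling bring $w$ to $e_1$. Thus (2.3) is solvable exactly when all $\mathcal D_T$ vanish at some point of $\mathcal Z$. We shall show, for any compact connected $K$, that

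$$\boxed{\,\mathcal Z\ne\emptyset\ \text{ and }\ P(Q+\eta)>72\ \text{ for all }\eta\in\mathfrak k\quad\Longrightarrow\quad\text{(2.3) has a solution.}\,}\tag{5.1}$$

### 5.1 A concavity argument

Let $v\in\mathcal Z$, and consider $h$ along the curve $e^{tT}v$, which stays in $\mathcal Z$ while $h>0$. At each point write $Tv=\gamma v+u$ with $(v,u)=0$. Since $\mathcal F_T=0$, the vector $u$ is also orthogonal to $\Theta v$. The form has only two positive directions, so $(u,u)\le0$. Therefore

$$(\log h)'=2\mathcal D_T/h,\qquad(\log h)''=4(u,u)/h\le0.\tag{5.2}$$

Suppose that there is no vacuum and that $v=(z,w)\in\mathcal Z$ has $z$ flat. We claim that for some unit vector $n$ and some $\eta\in\mathfrak k$, the generator $T=n\cdot Q+\eta$ satisfies

$$\mathcal D_{n\cdot Q}(v)\ge h(v),\qquad \lim_{t\to\infty}e^{t(T-1)}v=v_1\in\mathcal Z,\qquad Tv_1=v_1.\tag{5.3}$$

Let $\mathfrak h$ be the stabilizer of $z$ in $\mathfrak k$, and let $\mathfrak q$ be its orthogonal complement among the generators of $G$. Define

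$$\mathcal U=\{T\in\mathfrak q:\ h(e^{tT}v)>0\ \text{for }0\le t\le1\},\qquad \mathcal B=\{T\in\mathcal U:\ h(e^Tv)\ge h(v)\}.$$

The set $\mathcal U$ is open. By (5.2), $T\in\mathcal B$ exactly when $h(e^{tT}v)\ge h(v)$ on all of $[0,1]$. So $\mathcal B$ is closed and star-shaped.

If $\mathcal B$ were bounded, $h(e^Tv)$ would attain a maximum on $\mathcal U$. Mostow's theorem [16] states that $(g,T,Y)\mapsto ge^Te^Y$ is a homeomorphism from $G\times\mathfrak q\times\mathfrak h$ onto $G_{\mathbb C}$. The maximum would therefore be a local maximum of $g\mapsto h(gv)$ on $G_{\mathbb C}$. All $\mathcal D_T$ would vanish there, giving a vacuum.

Hence $\mathcal B$ contains a ray $\mathbb R_+T$. If $T\in\mathfrak k$, then $|e^{tT}z|^2\le|z|^2$ for $t\ge0$. This function is convex and has zero initial slope, so $Tz=0$, which contradicts $T\in\mathfrak q$. We may therefore normalize $T=n\cdot Q+\eta$. Decomposing into eigenvectors of $T$, we have

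$$h(e^{tT}v)=e^{2t}|w_1|^2+e^{-2t}|w_{-1}|^2-\sum_xe^{2xt}|z_x|^2\ge h(v)>0\qquad(t\ge0).$$

This forces $z_x=0$ for $x>1$ and $|z_1|<|w_1|$. The limit in (5.3) is then $v_1=(z_1,w_1)$, and $(\log h)'\to2$. By concavity $(\log h)'\ge2$ at $t=0$. Since $z$ is flat, this is the inequality in (5.3).

### 5.2 Reduction to the quartic bound

Assume the hypotheses of (5.1), and suppose that there is no vacuum. We shall construct a point that violates (5.3).

**A flat fixed point.** Given $(z,w)\in\mathcal Z$, we may replace $z$ by a shortest vector in the closure of $K_{\mathbb C}z$. This vector is flat and lies in the unique closed orbit in that closure [7]. The replacement preserves $\mathcal F=0$ and does not decrease $h$. So Section 5.1 applies and yields $v_1$.

Rotate and rescale so that $n\cdot Q=Q$ and $w_1=e_1$. Make the same replacement for $z_1$, obtaining $v_0=(z_0,e_1)\in\mathcal Z$. The flow $e^{t(Q-1)}$ preserves $K_{\mathbb C}z_1$, and hence the closed orbit $K_{\mathbb C}z_0$. Thus $(Q-1)z_0\in\mathcal O$, and (3.5) gives

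$$Xz_0=z_0,\qquad X=Q+\eta,\qquad |z_0|<1,\qquad |F_{J_-}(z_0)|=1.$$

Let $H$ and $\mathcal S$ refer to $z_0$, and let $u_\pm$ be the projections of $J_\pm z_0$ to $\mathcal S$. They are $H$-invariant, and $Xu_+=3u_+$.

We check that $u_+\ne0$. Since $J_\pm$ commute with $K$, the vectors $J_\pm z_0$ are orthogonal to $\Theta\mathfrak m_{\mathbb C}z_0$ by (3.2). Their products with $\mathfrak mz_0$ are complex conjugates of each other. Their projections to $\mathcal O$ therefore have equal norms, and

$$|u_-|^2-|u_+|^2=\langle z_0,[J_+,J_-]z_0\rangle=D_Q(z_0)=|z_0|^2.$$

On the other hand, $1=|\langle\Theta z_0,u_-\rangle|\le|z_0||u_-|$, so $|u_-|>1>|z_0|$. Hence $u_+\neq0$.

**A direction of charge greater than one.** Let $\mathcal S'$ be the orthogonal complement of $u_+$ and $\Theta u_+$ in $\mathcal S$. Using $p(3)=72$ and the equality case of (3.6),

$$P_{H,\mathcal S'}(X+Y)=P(X+Y)-72>0\qquad\text{for all }Y\in\mathfrak h.$$

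By (3.1) and Section 3.2, there are a nonzero $H$-flat vector $y\in\mathcal S'$ and a generator $Y\in\mathfrak h$ with $(X+Y)y=\kappa y$ and $\kappa>1$.

The vector $y$ is orthogonal to $J_az_0$ and $\Theta J_az_0$ for $a=+,3,-$. For $J_+z_0$ this holds by construction. The other five vectors have eigenvalue at most 1 under $X+Y$.

**The perturbation.** Take the flat family (3.4) with $\zeta=\gamma\,\Theta u_+$. We solve the three complex equations $\mathcal F_{J_a}(z,w)=0$ for $(\gamma,w)\in\mathbb C^3$. At $v_0$ their linearization is

$$\delta\mathcal F_{J_a}=2\,\omega(\delta w,J_ae_1)-2\,\delta\gamma\;\omega(\Theta u_+,J_az_0),$$

with no term linear in $\epsilon$. It is invertible, because $J_+e_1=0$, the vectors $J_3e_1$ and $J_-e_1$ span $\mathbb C^2$, and $\omega(\Theta u_+,J_+z_0)=-|u_+|^2\ne0$.

We obtain points $v=v_0+\epsilon(y,0)+O(\epsilon^2)$ of $\mathcal Z$ with $z$ flat. For these points,

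$$\mathcal D_{Q^1},\ \mathcal D_{Q^2}=O(\epsilon^2),\qquad \mathcal D_{Q^3}=(v,(X+Y)v)=h-(\kappa-1)\epsilon^2|y|^2+O(\epsilon^3).$$

So $\sum_r\mathcal D_{Q^r}^2<h^2$ for small $\epsilon\ne0$. This contradicts (5.3) and proves (5.1).

### 5.3 Solving the holomorphic equations

To prove Theorem 2(a), we apply (5.1) to $(K',\mathcal R')$ and drop the primes. By (2.9), it remains to show that $\mathcal Z\ne\emptyset$. It suffices to find $z$ with

$$F_T(z)=0\ \ (T\in\mathfrak k),\qquad F_{J_+}(z)=F_{J_3}(z)=0,\qquad |F_{J_-}(z)|>|z|^2,\tag{5.4}$$

since we may then take $w=\sqrt{F_{J_-}(z)}\,e_1$.

Write $\mathcal R=\bigoplus_dW_d\otimes V_d$, where $V_d$ has spin $j=(d-1)/2$ and weight basis $|m\rangle$. Each $W_d$ has an invariant bilinear form $B$ and an invariant antilinear map $x\mapsto\bar x$ with $B(\bar x,x)=|x|^2$. The form $B$ is symmetric for even $d$ and antisymmetric for odd $d$. The form $\omega$ pairs $|m\rangle$ with $|{-m}\rangle$.

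**Even $d\ge4$.** Take $z=x\otimes|\tfrac12\rangle$ with $x=\bar x\ne0$. Only $F_{J_-}$ is nonzero, and $|F_{J_-}|=(j+\tfrac12)|z|^2$.

**Odd $d\ge5$.** Take $z=x\otimes|2\rangle+\bar x\otimes|{-1}\rangle$ with $x\ne0$. Again only $F_{J_-}$ is nonzero, and $|F_{J_-}|=\sqrt{(j+2)(j-1)}\,|z|^2$.

**The case $d_{\max}=3$.** Let $g\in W_2$ be a real vector with principal stabilizer $H$. If $W_2=0$, take $g=0$ and $H=K$. We first show that some nonzero $x\in W_3$ obeys

$$B(x,Tx)=0\qquad\text{for all }T\in\mathfrak h.\tag{5.5}$$

On the $H$-weight space of weight $\nu$, condition (5.5) is automatic unless $2\nu$ is a root of $H$. In that case it is a single quadratic equation. So if no such $x$ exists, every weight of $W_3$ has multiplicity one and is half a root.

Fix such a weight $\nu$, and let $Y$ be the coroot of $2\nu$. For another weight $\nu'\ne\pm\nu$, both Cartan integers of the roots $2\nu$ and $2\nu'$ are even. Their product is less than four, so they vanish. Hence $\operatorname{tr}_{W_3}Y^2=2$.

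Since $H$ is principal, $W_2$ is the sum of $\mathfrak k_{\mathbb C}/\mathfrak h_{\mathbb C}$ and a trivial $H$-module. The mixed anomaly equation in (2.5) then gives

$$b_Q\cdot b(Y)=\operatorname{tr}_{W_2}Y^2+4\operatorname{tr}_{W_3}Y^2-\operatorname{tr}_{\mathfrak k}Y^2=8-\operatorname{tr}_{\mathfrak h}Y^2\le0.$$

But (2.8) makes the left side positive. So a solution $x$ of (5.5) exists.

Now set

$$z=g\otimes|\tfrac12\rangle+g'\otimes|{-\tfrac12}\rangle+\epsilon\big(x\otimes|1\rangle+\bar x\otimes|0\rangle+\gamma\,x\otimes|{-1}\rangle\big).$$

Up to signs, $F_T$ is the sum of $2B(g',Tg)$, $\epsilon^2B(\bar x,T\bar x)$ and $2\epsilon^2\gamma B(x,Tx)$. The last two terms vanish on $\mathfrak h$, and $B$ is nondegenerate on $\mathfrak k_{\mathbb C}g$. So $F_T=0$ has a solution $g'=\epsilon^2(g_1+\gamma g_2)$ with $g_1,g_2\in\mathfrak k_{\mathbb C}g$.

Next, $F_{J_3}=0$ because $B(g,g')=B(x,x)=0$. The equation $F_{J_+}=0$ equates a nonzero multiple of $\epsilon^2\gamma|x|^2$ with $B(g',g')$, and it has a root $\gamma=O(\epsilon^2)$. Finally, replacing $g$ by $ig$ if necessary to align the signs,

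$$|F_{J_-}|=|g|^2+2\sqrt2\,\epsilon^2|x|^2,\qquad |z|^2=|g|^2+2\epsilon^2|x|^2+O(\epsilon^4).$$

Thus (5.4) holds for small $\epsilon\neq0$, and Theorem 2(a) follows.

### 5.4 Blocks with $d\ge4$

Under the hypothesis of Theorem 2(b), $W_d$ contains a vector $x$ of nonzero $K$-weight $\nu$ with $B(x,Tx)=0$ for all $T\in\mathfrak k$. For even $d$ this condition is automatic. For odd $d$, a highest weight space contains such a vector unless it is one-dimensional and $2\nu$ is a root. That happens only for a single fundamental of $Sp(k)$.

On $(\mathbb Cx\oplus\mathbb C\bar x)\otimes V_d$, the moment maps of $K$ reduce to those of one $U(1)$, under which $x$ and $\bar x$ have opposite charges. For this abelian theory,

$$P(Q+\eta)=\sum_mp(2m+\eta)=\sum_mp(2m)+\eta^2\sum_m(24m^2-1)+d\,\eta^4\ge144.$$

The first two constructions of Section 5.3 show that $\mathcal Z\ne\emptyset$. Hence (5.1) gives a solution of (2.3), which proves Theorem 2(b).

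## 6 Examples

### 6.1 Larger $G_+$ representations

Section 3.3 of [6] counts 21,072,244 spectra with $q_{\max}=3,4$ and 1,359 spectra with $d_{\max}=4,5$, without constructing their vacua. We show that all of them have supersymmetric Minkowski vacua, for every admissible choice of charge signs.

These models have no singlets and one simple factor, taken from $A_3,A_5,A_6,B_3,C_3,\dots,C_6,D_4,G_2$. So $n_V\le81$ and $P(Q)-P_0\ge216$.

A negative factor of one of these types carries at most 240 hypermultiplets [14], whereas $n_H=n_V+244$. So the simple factor is not negative. If $G_+$ were negative, then $c^+c^->0$ and the integrality of $b_Q$ would force one component of $c$ to equal $-1$. Equations (2.6) and (2.7) would then give $n_V\ge2(P(Q)-P_0)-24>81$. No factor is negative, and Theorems 1 and 2 apply.

### 6.2 A $U(1)_{R+}$ model without a Minkowski vacuum

Take $K=SU(2)\times SU(3)\times SU(6)\times SU(6)$ with spectrum

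$$\begin{aligned}
\rho_H={}&(\mathbf2,\mathbf1,\mathbf1,\mathbf1)_2\oplus9(\mathbf2,\mathbf1,\mathbf1,\mathbf1)_0\oplus12(\mathbf1,\mathbf3,\mathbf1,\mathbf1)_0\\
&\oplus(\mathbf1,\mathbf3,\mathbf6,\mathbf1)_1\oplus(\mathbf1,\bar{\mathbf3},\mathbf1,\mathbf6)_1\oplus(\mathbf1,\mathbf1,\mathbf6,\mathbf6)_0\\
&\oplus\big[\,6\cdot\mathbf6_0\oplus3\cdot\mathbf6_1\oplus3\cdot\mathbf{15}_{-1}\ \text{of each }SU(6)\,\big].
\end{aligned}\tag{6.1}$$

Here $n_V=82$, $n_H=326$, $S_2=170$ and $S_4=194$. The anomaly vectors are

$$b_{SU(2)}=(1,-\tfrac12),\qquad b_{SU(3)}=b_{SU(6)}=(1,\tfrac12),\qquad b_{R+}=(6,3).$$

The $SU(2)$ has 10 doublets, the $SU(3)$ has 24 triplets, and each $SU(6)$ has 18 fundamentals and three antisymmetric tensors. Each pair among the last three factors shares one bifundamental. This is the matter required by the vectors above.

The mixed anomalies $b_i\cdot b_{R+}=0,6,6$ match the spectral values $4-4$, $12-6$ and $18-12$. The cubic anomalies are $6-6$ for $SU(3)$ and $3+3-6$ for each $SU(6)$, and (2.6) holds. All $b_i$ and $\tfrac12b_{R+}$ lie in $I_{1,1}=\mathbb Z(1,\tfrac12)\oplus\mathbb Z(1,-\tfrac12)$, and the kinetic terms are positive for $e^{2\phi}>\tfrac12$.

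The model is consistent, has $q_{\max}=2$, and has no singlets. By Theorem 1 it has no Minkowski vacuum. The pattern found in the catalogue of [6] therefore fails for general gauge groups, even under the matter restriction imposed there.

### 6.3 An $Sp(1)_{R+}$ model with $\mathcal J=3$

Take $K$ trivial and

$$\rho_H=\tfrac12\cdot\mathbf4\oplus\tfrac{53}2\cdot\mathbf2\oplus192\cdot\mathbf1,\qquad n_H=247.\tag{6.2}$$

Then $S_2=63/2$ and $S_4=135/4$, and (2.6) gives $b_{R+}=(2,1)$. The model is consistent, has no negative factor, and has $\mathcal J=3$.

For a unit vector $n$, write $\mu_n=(D_{n\cdot Q},F_{n\cdot Q})\in\mathbb R\oplus\mathbb C$. A vacuum needs $|\mu_n(z)|=1$ for every $n$. The doublet component $z_2$ obeys $|\mu_n(z_2)|\le|z_2|^2$.

On the quartet, $Sp(1)_{R+}$ and the unit quaternions act as the isotropy representation of the rank-two space $G_2/SO(4)$. We may therefore take

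$$z_4=|z_4|\big(\cos\theta\,|\tfrac32\rangle+\sin\theta\,|{-\tfrac12}\rangle\big).$$

Along the three coordinate axes, $|\mu_n(z_4)|$ takes the values $|1+2\cos(2\theta+2\pi r/3)|\,|z_4|^2$ for $r=1,2,3$. One of the three cosines is nonpositive, so $|\mu_n(z_4)|\le|z_4|^2$ on that axis. A vacuum would then have $|z|\ge1$, which is impossible. The threshold in Theorem 2(a) cannot be lowered.

## 7 Conclusions

The absence of a Minkowski vacuum forces the quartic polynomial $P(Q+\eta)-P_0$ to be nonpositive somewhere, provided in the $Sp(1)_{R+}$ case that the holomorphic equations are solvable. Green–Schwarz factorization identifies this polynomial with three times the square of a vector. Above the stated thresholds, positivity of the gauge couplings keeps that vector timelike. This gives vacua for arbitrary rank, number of factors and charges. For $U(1)_{R+}$ under (A), the only exceptions to the criterion $q_{\max}\ge2$ are the sectors (1.2).

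Three cases remain outside Theorems 1 and 2(a): a negative diagonal factor, a negative simple factor sharing matter with another, and $Sp(1)_{R+}$ models with $\mathcal J'\le3$. A few of the models whose vacua were found in [6] are of these types, including three of its 63 tabulated models with $q_{\max}=2$. The criteria (3.1) and (5.1) remain valid there and can be applied to any subset of the hypermultiplets. We have not treated the unitary and orthogonal Wolf spaces.
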